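\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tcB}{\widetilde{\mathcal{B}}}
\newcommand{\tcR}{\widetilde{\mathcal{R}}}
\newcommand{\de}{\partial}
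\newcommand{\IC}{\mathrm{IC}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Minimal exponents and rational singularities]{A short proof of the minimal exponent criterion for rational singularities on singular ambient varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirks and Perlman proved that a principal divisor on a complex variety $X$ with rational singularities again has rational singularities exactly when its minimal exponent exceeds one. We give a short proof which uses neither local cohomology nor the microlocal $V$-filtration, and which takes from Hodge theory only foundational results of Saito. Both implications come from one formula, valid for every $X$, that expresses the Grauert--Riemenschneider sheaf of a reduced divisor as a module of residues.
\end{abstract}

\maketitle

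\section{Introduction}

Let $f$ be a nonzero regular function on a smooth complex variety $X$, with zero scheme $D$. A theorem of Saito \cite{Sai93} says that the Bernstein--Sato polynomial $b_f(s)$ decides whether $D$ has rational singularities: this happens exactly when every root of $b_f(s)/(s+1)$ is less than $-1$. Saito later identified this quotient with the \emph{microlocal $b$-function}, whose functional equation may involve negative powers of $\de_t$ \cite{Sai94}.

For singular $X$, Dirks \cite{Dir25} defined a Bernstein--Sato polynomial from the lowest Hodge piece of the intersection cohomology module $\IC_X$. Dirks and Perlman \cite{DP} then introduced its microlocal version $\widetilde b_{(X,f)}(s)$, together with the \emph{minimal exponent} $\widetilde\alpha(X,f)$, the smallest root of $\widetilde b_{(X,f)}(-s)$. In this note we give a simpler proof of their Theorem A, which extends Saito's criterion.

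To state it, let $X$ be a reduced and irreducible closed subvariety of codimension $c$ in a smooth complex variety $Y$. Let $f\in\cO_Y(Y)$ be neither zero nor invertible on $X$, and let $D=X\cap V(f)$ be the resulting Cartier divisor. It may be reducible or nonreduced.

\begin{thmx}[Dirks--Perlman]\label{thmx:ratSing}
If $X$ has rational singularities, then
\[
D \text{ has rational singularities}\quad\Longleftrightarrow\quad \widetilde\alpha(X,f)>1 .
\]
\end{thmx}

The proof in \cite{DP} has three stages. The roots of $\widetilde b_{(X,f)}(s)$ are first described by the microlocal $V$-filtration \cite[Lemmas 3.3, 3.4, 5.2]{DP}. Next, the Hodge, weight, and pole order filtrations on $\cH^1_f(\IC_X)$ are compared \cite[Theorem 5.1]{DP}. Finally, $\cH^1_f(\IC_X)$ is related to $\IC_D$ through the local cohomology of $\cO_Y$ along $X$ and along $D$. The argument calls on three further results: a weight bound for $\cH^{c+1}_X(\cO_Y)$, the vanishing of a weighted Hodge piece of $\cH^c_X(\cO_Y)$, and the injectivity of $f$ on $\cH^c_X(\cO_Y)/F_0$. A second route, indicated in \cite[Remark 5.7]{DP}, goes through Du Bois singularities and the Hodge rational homology level.

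None of these tools is needed here. Let $V^\bullet$ be the ordinary $V$-filtration on the graph embedding $\IC_X[\de_t]\delta$, and identify the lowest Hodge piece of $\IC_X$ with the Grauert--Riemenschneider sheaf $\omega_X^{\GR}$. We work with the submodule
\begin{equation}\label{e:Adef}
\cA=\{u\in\omega_X^{\GR}\mid \de_t u\delta\in V^{>0}\}.
\end{equation}
By clearing denominators, we show that $\widetilde\alpha(X,f)>1$ means $\cA=\omega_X^{\GR}$ (Proposition \ref{prop:minExp}). The geometry is contained in the following formula, in which $\res(u)$ is the Poincar\'e residue of $u/f$. It requires no assumption on the singularities of $X$.

\begin{thmx}\label{thmx:res}
If $D$ is reduced, then $\res(\cA)=\omega_D^{\GR}$.
\end{thmx}

\noindent When $X$ has rational singularities we also have $\res(\omega_X^{\GR})=\omega_D$, and Theorem \ref{thmx:ratSing} follows by comparing the two equalities.

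For smooth $X$, Theorem \ref{thmx:res} goes back to Saito \cite{Sai93}; see \cite[(1.5.1), (2.1.9), (2.1.11)]{MSS}, and see \cite{Ola22} and \cite[Section 6.3]{LY} for related descriptions of the adjoint ideal. We borrow from Saito's argument the idea of studying the kernel $K$ of the canonical map from unipotent nearby cycles to vanishing cycles. In the smooth case $K$ is the constant Hodge module of $D$, but this fails in general. Our observation is that neither $K$ nor its lowest Hodge piece has to be determined. For weight reasons $K$ maps onto $\IC_D^H$, and this surjection is enough.

\subsection*{Organization}
Section \ref{sec:Prelim} lists the standard facts that we use. Section \ref{sec:micro} translates the inequality $\widetilde\alpha(X,f)>1$ into a condition on $\cA$. Section \ref{sec:ratSing} proves Theorems \ref{thmx:res} and \ref{thmx:ratSing}. The proofs take only definitions from \cite{DP}.

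\section{Preliminaries}\label{sec:Prelim}

\subsection{The basic set-up}\label{s:setup}
We keep the notation $X,Y,c,f,D$ of the introduction and put $d=\dim X$. All of our assertions are local on $Y$. This includes those about $\widetilde\alpha(X,f)$, since $\widetilde b_{(X,f)}(s)$ is the minimal polynomial of an endomorphism of a sheaf. We therefore assume that $Y$ is affine, fix a trivialization of $\omega_Y$, and identify quasi-coherent sheaves with their modules of sections. It does no harm if $D$ is empty on a chart.

\subsection{Canonical sheaves and rational singularities}
Let $Z$ be reduced and equidimensional, and let $\pi\colon Z'\to Z$ be a resolution. The sheaf $\omega_Z^{\GR}=\pi_*\omega_{Z'}$ is contained in the dualizing sheaf $\omega_Z$. Both are torsion-free, so we view their sections as top forms on $Z_{\rm reg}$. A scheme with rational singularities is normal, hence reduced. Kempf's criterion (see \cite[Section 5.1]{KM}) states that
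\begin{equation}\label{e:Kempf}
Z\text{ has rational singularities}\iff Z\text{ is Cohen--Macaulay and }\omega_Z^{\GR}=\omega_Z.
\end{equation}

Suppose that $D$ is reduced. Then $X$ and $f|_X$ are smooth along $D_{\rm reg}$, so a top form $u$ on $X_{\rm reg}$ has a residue $\res(u)=(u/df)|_{D_{\rm reg}}$. If in addition $X$ is Cohen--Macaulay, adjunction gives the exact sequence
\begin{equation}\label{e:adj}
0\longrightarrow\omega_X\xrightarrow{\ f\ }\omega_X\xrightarrow{\ \res\ }\omega_D\longrightarrow0.
\end{equation}

\subsection{Hodge modules}
We use left $\cD$-modules, with Hodge filtration $F$ and weight filtration $W$. We need two general facts.

\begin{enumerate}
\item[(H1)] Mixed Hodge modules form an abelian category whose morphisms are strict for $F$ and $W$. Each $\Gr^W_k$ is pure. A pure Hodge module is a direct sum of modules with strict support, and a module with strict support is determined by its restriction to any open set meeting that support \cite[Section 5.1]{Sai88}, \cite[Theorem 3.21]{Sai90}.

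\item[(H2)] Let $Z\subseteq Y$ be closed and reduced of pure codimension $e$. Let $\IC_Z^H$ be the sum of the intersection cohomology Hodge modules of its components, with underlying $\cD_Y$-module $\IC_Z$. It is pure of weight $\dim Z$, and
\[
F_{e-1}\IC_Z=0,\qquad F_e\IC_Z=\omega_Z^{\GR},
\]
where the second identification extends the natural one on $Z_{\rm reg}$ \cite{Sai91} (see also \cite[Proposition 8.1]{KS}). If $Z$ is irreducible, then $\IC_Z$ is a simple $\cD_Y$-module.
\end{enumerate}

\subsection{The V-filtration and nearby cycles}\label{s:V}
Write $\cM=\IC_X$, $\cR=\cD_{Y\times\A^1_t}$, and $s=-\de_tt$. The direct image of $\cM$ under the graph embedding of $f$ is
\[
\cB_f=\bigoplus_{k\geq0}\cM\de_t^k\delta,\qquad F_p\cB_f=\bigoplus_{k\geq0}F_{p-k-1}\cM\,\de_t^k\delta.
\]
The element $t$ and a vector field $\xi$ on $Y$ act by
\begin{equation}\label{e:action}
t\cdot m\de_t^k\delta=fm\de_t^k\delta-km\de_t^{k-1}\delta,\qquad
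\xi\cdot m\de_t^k\delta=(\xi m)\de_t^k\delta-\xi(f)m\de_t^{k+1}\delta.
\end{equation}
By Kashiwara's equivalence, $\cB_f$ is a simple $\cR$-module. Its lowest Hodge piece is
\[
L:=F_{c+1}\cB_f=\omega_X^{\GR}\delta.
\]

Let $V^k\cR$ be the sum of the $\cD_Yt^i\de_t^j$ with $i,j\geq0$ and $i-j\geq k$. The Kashiwara--Malgrange filtration $V^\lambda=V^\lambda\cB_f$ is a decreasing, exhaustive filtration by finitely generated $V^0\cR$-modules, indexed discretely by $\Q$ (see \cite[Section 3.1]{Sai88} or \cite{CDM}). It satisfies $\de_tV^\lambda\subseteq V^{\lambda-1}$ and $tV^\lambda\subseteq V^{\lambda+1}$, the latter being an equality for $\lambda>0$. Moreover, $s+\lambda$ is nilpotent on $\Gr_V^\lambda=V^\lambda/V^{>\lambda}$. Thus a polynomial $p(s)$ acts invertibly on $\Gr^\lambda_V$ whenever $p(-\lambda)\neq0$. In particular:

\begin{enumerate}
\item[(V)] A polynomial in $s$ whose roots are all negative acts injectively on $\cB_f/V^{>0}$, and $s+1$ acts injectively on $\cB_f/V^1$.
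\end{enumerate}

\noindent Since $\IC_X^H$ is pure of weight $d$, with strict support not contained in $V(f)$, we also have the following.

\begin{enumerate}
\item[(H3)] $F_p\cB_f=\sum_{i\geq0}\de_t^i(F_{p-i}\cB_f\cap V^{>0})$ for all $p$ \cite[3.2.2, 3.2.3]{Sai88}. In particular, $L\subseteq V^{>0}$.

\item[(H4)] The $\cD_Y$-module $\Gr_V^1$, with the filtration induced by $F$, underlies the mixed Hodge module $\psi_{f,1}\IC_X^H$, which is supported on $D$. Its weight filtration is the monodromy filtration of $N=t\de_t$ centered at $d-1$. That is, $NW_k\subseteq W_{k-2}$, and $N^\ell\colon\Gr^W_{d-1+\ell}\to\Gr^W_{d-1-\ell}$ is bijective for $\ell\geq0$. The map $-\de_t\colon\Gr_V^1\to\Gr_V^0$ underlies a morphism of mixed Hodge modules ${\rm can}\colon\psi_{f,1}\IC_X^H\to\varphi_{f,1}\IC_X^H$ \cite[Section 5.1]{Sai88}, \cite[Section 2]{Sai90}.
\end{enumerate}

\begin{eg}\label{eg:smooth}
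We recall the standard computation at a point of $D$ where $X$ is smooth and $f|_X$ is a unit times $x^a$, for a local coordinate $x$. The $V$-filtration and nearby cycles commute with closed embeddings, so we may take $Y=X$ and $\cM=\cO_X$.
\begin{enumerate}
\item We have $\delta\in V^\lambda$ if and only if $\lambda\leq1/a$ (see, for instance, \cite{BS}).

\item If $a=1$, then $V^1=\cB_f$ and $V^{>1}=t\cB_f$. Hence ${\rm can}=0$, and $g\delta\mapsto[g/f]$ identifies $\Gr_V^1$ with $\cO_X[1/f]/\cO_X\cong\IC_D$. We have $\psi_{f,1}\IC_X^H\cong\IC_D^H$, and in terms of top forms the class of $u\delta$ corresponds to $\res(u)$.
\end{enumerate}
Since the module is simple, a different normalization of the isomorphism in (2) only changes it by a nonzero constant.
\end{eg}

\section{The microlocal b-function and the V-filtration}\label{sec:micro}

In this section, we express the condition $\widetilde\alpha(X,f)>1$ in terms of the module $\cA$ of \eqref{e:Adef}.

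We first recall the definitions from \cite{DP}. The ring $\tcR=\cR[\de_t^{-1}]$ acts by \eqref{e:action} on $\tcB_f=\bigoplus_{k\in\Z}\cM\de_t^k\delta$, which contains $\cB_f$ as an $\cR$-submodule. Put
\[
V^k\tcR=\sum_{i\geq0,\ j\in\Z,\ i-j\geq k}\cD_Yt^i\de_t^j,\qquad G^k=V^k\tcR\cdot L\subseteq\tcB_f.
\]
The filtration $V^\bullet\tcR$ is multiplicative, so $tG^k\subseteq G^{k+1}$ and $\de_tG^k=G^{k-1}$. The polynomial $\widetilde b_{(X,f)}(s)$ is the monic generator of the annihilator of $G^0/G^1$ in $\CC[s]$. The minimal exponent $\widetilde\alpha(X,f)$ is the smallest root of $\widetilde b_{(X,f)}(-s)$, and is $\infty$ if there are no roots. The argument below also shows that $\widetilde b_{(X,f)}(s)$ exists and has rational roots.

\begin{lem}\label{lem:G}
The following hold.
\begin{enumerate}
\item For each $\lambda\in\Q$, some product $p(s)$ of factors $s+\mu$ with $\mu\in\Q_{>\lambda}$ satisfies $p(s)V^{>\lambda}\subseteq G^0$.
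\item $G^0\cap\cB_f\subseteq V^{>0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By simplicity, $\cB_f=\cR\cdot L\subseteq\bigcup_kG^{-k}$. As $V^1$ is finitely generated over $V^0\cR$, it lies in $G^{-k}$ for some $k\geq0$. Then $V^{k+1}=t^kV^1\subseteq G^0$. Only finitely many $\Gr_V^\mu$ with $\lambda<\mu<k+1$ are nonzero, and each is killed by a power of $s+\mu$. Take $p(s)$ to be the product of these powers.

(2) Let $v=\sum_iP_i\ell_i$ lie in $\cB_f$, where $P_i\in V^0\tcR$ and $\ell_i\in L$. For large $k$, every $\de_t^kP_i$ lies in $V^{-k}\cR$. By (H3),
\[
(-1)^k(s+1)\cdots(s+k)\,v=t^k\de_t^kv\in V^0\cR\cdot L\subseteq V^{>0}.
\]
Now (V) gives $v\in V^{>0}$.
\end{proof}

A similar clearing of denominators is used in \cite[Section 1.1]{MSS}. The next equivalence appears in the proof of \cite[Lemma 5.2]{DP}, where it is deduced from properties of the microlocal $V$-filtration.

\begin{prop}\label{prop:minExp}
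We have $\widetilde\alpha(X,f)>1$ if and only if $\de_tL\subseteq V^{>0}$, that is, if and only if $\cA=\omega_X^{\GR}$.
\end{prop}

\begin{proof}
Since $G^0=\cD_Y[s]L+G^1$, a polynomial $p(s+1)$ kills $G^0/G^1$ exactly when $p(s+1)L\subseteq G^1$. Applying the bijection $\de_t$ and using $\de_tp(s+1)=p(s)\de_t$, we obtain
\begin{equation}\label{e:bshift}
\widetilde b_{(X,f)}(s-1)\text{ divides }p(s)\iff p(s)\de_tL\subseteq G^0.
\end{equation}
As $\de_tL\subseteq V^{>-1}$, Lemma \ref{lem:G}(1) shows that $\widetilde b_{(X,f)}(s)$ exists and has rational roots. The inequality $\widetilde\alpha(X,f)>1$ says that all roots of $\widetilde b_{(X,f)}(s-1)$ are negative.

If $\de_tL\subseteq V^{>0}$, then these roots are negative by \eqref{e:bshift} and Lemma \ref{lem:G}(1) with $\lambda=0$. Conversely, \eqref{e:bshift} and Lemma \ref{lem:G}(2) give $\widetilde b_{(X,f)}(s-1)\de_tL\subseteq V^{>0}$. If the roots are negative, then $\de_tL\subseteq V^{>0}$ by (V).
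\end{proof}

\section{Nearby cycles, residues, and rational singularities}\label{sec:ratSing}

In this section, we prove the two theorems of the introduction. Both proofs use the inclusions
\begin{equation}\label{e:Abasics}
f\omega_X^{\GR}\subseteq\cA\qquad\text{and}\qquad\cA\delta\subseteq V^1.
\end{equation}
For the first, if $u\in\omega_X^{\GR}$, then $\de_tfu\delta=\de_ttu\delta=-su\delta$ lies in $V^{>0}$ by (H3). For the second, if $u\in\cA$, then $(s+1)u\delta=-t\de_tu\delta\in V^{>1}$, so $u\delta\in V^1$ by (V).

\subsection{The residue formula}

\begin{proof}[Proof of Theorem \ref{thmx:res}]
Let $K\subseteq\psi_{f,1}\IC_X^H$ be the kernel of ${\rm can}$, a mixed Hodge module with the induced filtrations. Its piece $F_{c+1}K$ consists of the classes in $\Gr_V^1$ of those $u\delta\in L\cap V^1$ for which $\de_tu\delta\in V^{>0}$. By \eqref{e:Abasics},
\begin{equation}\label{e:FK}
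F_{c+1}K=\{[u\delta]\mid u\in\cA\}.
\end{equation}

The operator $N=t\de_t$ kills $K$, while $N^\ell$ is injective on $\Gr^W_{d-1+\ell}\Gr_V^1$ for every $\ell>0$ by (H4). Hence $K=W_{d-1}K$, so the pure Hodge module $\Gr^W_{d-1}K$ is a quotient of $K$.

On $Y\setminus D_{\rm sing}$, Example \ref{eg:smooth}(2) identifies $K$, and therefore $\Gr^W_{d-1}K$, with $\IC_D^H$. By (H1), the summands of $\Gr^W_{d-1}K$ whose strict support is not contained in $D_{\rm sing}$ add up to $\IC_D^H$. Projecting onto them gives a surjection of mixed Hodge modules
\[
\rho\colon K\longrightarrow\Gr^W_{d-1}K\longrightarrow\IC_D^H,
\]
which is an isomorphism outside $D_{\rm sing}$. By strictness and (H2),
\[
\rho(F_{c+1}K)=F_{c+1}\IC_D=\omega_D^{\GR}.
\]

For $u\in\cA$, Example \ref{eg:smooth}(2) shows that the forms $\rho[u\delta]$ and $\res(u)$ on $D_{\rm reg}$ agree, up to a nonzero constant on each component $D_i$ of $D$ that does not depend on $u$. Rescaling by such constants preserves $\omega_D^{\GR}=\bigoplus_i\omega_{D_i}^{\GR}$. In view of \eqref{e:FK}, we conclude that $\res(\cA)=\omega_D^{\GR}$.
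\end{proof}

\subsection{The minimal exponent and rational singularities}

\begin{proof}[Proof of Theorem \ref{thmx:ratSing}]
The variety $X$ is normal and Cohen--Macaulay, and $\omega_X^{\GR}=\omega_X$. The Cartier divisor $D$ is then Cohen--Macaulay as well. By Proposition \ref{prop:minExp}, we must show that $D$ has rational singularities if and only if $\cA=\omega_X$.

Either condition forces $D$ to be reduced. This is clear for the first, so suppose that $\cA=\omega_X$. At a general point of any component of $D$, the normal variety $X$ is smooth and $f|_X$ is a unit times $x^a$. Since $\omega_X\delta\subseteq V^1$ by \eqref{e:Abasics}, Example \ref{eg:smooth}(1) gives $a=1$. Thus $D$ is generically reduced and Cohen--Macaulay, hence reduced.

We may therefore assume that $D$ is reduced. By \eqref{e:adj} and \eqref{e:Abasics}, the module $\cA$ contains the kernel of the surjection $\res\colon\omega_X\to\omega_D$. Theorem \ref{thmx:res} now gives
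\begin{equation}\label{e:quotients}
\omega_X/\cA\;\cong\;\omega_D/\omega_D^{\GR}.
\end{equation}
By \eqref{e:Kempf}, the right side vanishes if and only if $D$ has rational singularities.
\end{proof}

\begin{rmk}
Because Theorem \ref{thmx:res} allows any $X$, it also recovers Elkik's theorem \cite{Elk78} that $X$ has rational singularities near $D$ whenever $D$ has them. Indeed, $X$ is then Cohen--Macaulay near $D$, and there Theorem \ref{thmx:res} and \eqref{e:adj} give $\omega_X=\cA+f\omega_X$. By Nakayama's lemma, the inclusions $\cA\subseteq\omega_X^{\GR}\subseteq\omega_X$ are equalities near $D$.
\end{rmk}

\begin{eg}
Let $X=V(y^2-xz)\subseteq\A^3$ and $f=y$, and let $\mathfrak m$ be the ideal of the origin. The curve $D$ has a node there, so $\omega_D^{\GR}=\mathfrak m\,\omega_D$, and \eqref{e:quotients} gives $\cA=\mathfrak m\,\omega_X$. Hence $\widetilde\alpha(X,f)\leq1$. This agrees with the computation $\widetilde b_{(X,f)}(s)=s+1$ in \cite[Example 5.8]{DP}.
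\end{eg}

\end{document}
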